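\documentclass[fontsize=11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newcommand{\N}[1]{\mathcal{N}_5^{#1}}

\title{Arrangements of Five Pseudocircles:\\
Non-circularizability via Inscribed Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of pseudocircles is circularizable if it can be redrawn with
circles without changing its cell structure. Felsner and Scheucher proved
that exactly four of the 984 connected arrangements of 5 pseudocircles are
not circularizable. They realized 980 arrangements with the help of a
computer and excluded the other four using deformations of circles and three
incidence lemmas.

We exclude all four with a single observation. Once one of the circles is
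turned into a line, the inscribed angle theorem gives four contradictory
inequalities. This replaces the whole geometric part of the original proof.
The computational part is not simplified: we use the enumeration and the 980
circle representations as published.
\end{abstract}

\section{Introduction}

Pseudocircles are curves that intersect as circles do. Their arrangements
have been studied since Gr\"unbaum's monograph~\cite{Gr}, and a basic
question is which of them can be drawn with true circles.

An \emph{arrangement of pseudocircles} is a finite family of simple closed
curves on the sphere in which any two curves that meet have exactly two
common points and cross at both. All our arrangements are \emph{simple}: no
point lies on three curves. An arrangement is \emph{connected} if the union
of its curves is connected. A \emph{digon} is a cell bounded by two arcs. A
\emph{Krupp} consists of three pairwise crossing curves, each of which
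separates the two crossings of the other two. Two arrangements are
\emph{isomorphic} if a homeomorphism of the sphere carries one to the other.
An arrangement isomorphic to an arrangement of circles is
\emph{circularizable}.

Edelsbrunner and Ramos~\cite{ER} gave a non-circularizable arrangement with 6
curves, and Linhart and Ortner~\cite{LO} gave one with 5. Kang and
M\"uller~\cite{KM} showed that there is none with fewer. Felsner and
Scheucher~\cite{FS} then determined all examples with 5 curves. They report
that Wild and Jones reached the same classification independently; in
Sloane's account of that work~\cite{Sl}, the exceptions are excluded by ad
hoc arguments.

\section{Overview}

Section~\ref{sec:prelim} provides our only tool, the Chord Lemma. In
Section~\ref{sec:five} we construct four arrangements $\N1,\dots,\N4$ and
use the lemma to prove the classification.

\begin{theorem}[{\cite[Theorem~2]{FS}}]\label{thm:main}
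Of the 984 isomorphism classes of connected arrangements of 5 pseudocircles,
exactly four are not circularizable, namely $\N1$, $\N2$, $\N3$, and $\N4$.
\end{theorem}

From~\cite{FS} we take the following outcome of a computation, and nothing
else.

\begin{fact}[{\cite[Section~5]{FS}}, data at~\cite{data}]\label{fact:data}
There are 984 isomorphism classes of connected arrangements of 5
pseudocircles, and for 980 of them an explicit circle representation is
known.
\end{fact}

We do not reprove Fact~\ref{fact:data}. Thus our proof that the four
arrangements are non-circularizable is self-contained, while the assertion
that there is no fifth example rests on the same computation as before.

The geometric argument in~\cite{FS} shrinks or grows circles until digons
become touchings, using the Digon Collapse Lemma and its dual. Depending on
the arrangement, one of three Four-Circles Incidence Lemmas then supplies an
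auxiliary circle which crosses the fifth circle too often. Our argument needs
no deformation, no incidence lemma, and no auxiliary circle.

Comparing angles is not a new idea in this subject. It was used for
arrangements of 6 pseudocircles in~\cite{ER} and in~\cite[Section~7.1]{FS},
where one proof also ends with a cyclic chain of inequalities. Our argument
can be viewed as an inequality version of the classical angle chase showing
that a closed chain of four externally touching circles has cocircular
touching points~\cite{Bo}. For the Linhart--Ortner arrangement $\N2$ taken
alone we claim no priority. The contribution is one short argument for all
four arrangements.

\section{Preliminaries: Chords and Inscribed Angles}\label{sec:prelim}

We regard the sphere as $\mathbb{R}^2\cup\{\infty\}$. In the arrangements
below, one curve, the \emph{axis}, is the $x$-axis together with $\infty$.
Every other curve $C_i$ crosses the axis in two finite points. The segment
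$I_i$ between these points is the \emph{chord} of $C_i$.

Suppose that a homeomorphism maps all curves of such an arrangement to
circles. After composing it with a M\"obius transformation, we may assume
that it fixes $\infty$ and maps the axis and the upper halfplane to
themselves. It is then monotone on the $x$-axis, so disjoint chords remain
disjoint and nested chords remain nested. Moreover, every crossing stays on
its side of the axis. We always choose circle representations in this way.

Now let $C_i$ be a circle. By the inscribed angle theorem, the chord $I_i$ is
seen under the same angle $\varphi_i$ from all points of $C_i$ above the
axis, and under the angle $\pi-\varphi_i$ from all points of $C_i$ below the
axis.

\begin{lemma}[Chord Lemma]
Let $C_i$ and $C_j$ be circles which cross the axis and share a point $p$ not
on the axis. Then the following inequalities hold.
\[
\begin{array}{l|cc}
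 & p \text{ above the axis} & p \text{ below the axis}\\ \hline
I_i\cap I_j=\emptyset & \varphi_i+\varphi_j<\pi & \varphi_i+\varphi_j>\pi\\
I_i\subset I_j,\ I_i\ne I_j & \varphi_i<\varphi_j & \varphi_i>\varphi_j
\end{array}
\]
\end{lemma}

\begin{proof}
From $p$ the entire $x$-axis is seen under the angle $\pi$. Hence two
disjoint segments of it are seen under angles with sum less than $\pi$, and
of two nested segments the inner one is seen under the smaller angle. For
$I_i$ and $I_j$ these angles are $\varphi_i$ and $\varphi_j$ if $p$ is above
the axis, and $\pi-\varphi_i$ and $\pi-\varphi_j$ if $p$ is below it.
\end{proof}

\section{Arrangements of 5 Pseudocircles}\label{sec:five}

The four arrangements are pictured in~\cite[Figure~3]{FS}. We describe them
explicitly, so that no step depends on a picture. In each of them $C_5$ is
the axis.

\subsection{Non-circularizability of
\texorpdfstring{$\N1$, $\N2$, and $\N3$}{N51, N52, and N53}}
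\label{ssec:cycle}

Place vertices $1,2,3,4$ in this order on the $x$-axis. Draw the edges $12$,
$34$, $24$ as arcs above the axis and the edges $23$, $14$, $13$ as arcs
below it, without crossings. Let $G$ be a subgraph of this drawing of $K_4$
that contains the cycle $1234$.

For each vertex $i$, take slightly more than half of each edge of $G$ at $i$
and thicken this star to a thin topological disc with boundary $C_i$. Do this
so that the discs of adjacent vertices overlap in one digon at the middle of
their edge, the discs of non-adjacent vertices are disjoint, and each disc
meets the axis in a short segment around its vertex. Together with the axis
we obtain
\begin{itemize}
\item $\N1$, if $G=K_4$;
\item $\N2$, if $G$ is the cycle $1234$;
\item $\N3$, if $G$ is this cycle together with the edge $13$.
\end{itemize}

\begin{proof}[Proof (non-circularizability of $\N1$, $\N2$, and $\N3$)]
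The four chords are pairwise disjoint. The pairs $C_1,C_2$ and $C_3,C_4$ meet
above the axis, and the pairs $C_2,C_3$ and $C_4,C_1$ meet below it. In a
circle representation the Chord Lemma would give
\[
2\pi>(\varphi_1+\varphi_2)+(\varphi_3+\varphi_4)
    =(\varphi_2+\varphi_3)+(\varphi_4+\varphi_1)>2\pi. \qedhere
\]
\end{proof}

\subsection{Non-circularizability of \texorpdfstring{$\N4$}{N54}}

Start with the axis and the four circles whose diameters are the segments
\[
I_1=[-3,2],\qquad I_2=[-1,1],\qquad I_3=[-2,3],\qquad I_4=[-4,4]
\]
of the $x$-axis. Among these four circles only $C_1$ and $C_3$ meet. Above
the axis, $C_1$ shares one cell with $C_2$ and another one with $C_4$. Push a
small piece of $C_1$ through the first cell and across $C_2$, and another
piece through the second cell and across $C_4$, creating two digons. Below
the axis do the same with $C_3$ in place of $C_1$. The resulting arrangement
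is $\N4$.

\begin{proof}[Proof (non-circularizability of $\N4$)]
We have $I_2\subset I_1\subset I_4$ and $I_2\subset I_3\subset I_4$, all
inclusions being strict. The curve $C_1$ meets $C_2$ and $C_4$ above the
axis, and $C_3$ meets them below it. In a circle representation the Chord
Lemma would give
\[
\varphi_2<\varphi_1<\varphi_4<\varphi_3<\varphi_2. \qedhere
\]
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four arrangements are connected, since $C_5$ crosses all other curves.
The numbers of disjoint pairs of curves in $\N1$, $\N2$, $\N3$, $\N4$ are
$0$, $2$, $1$, $1$, respectively. In $\N4$ the curves $C_1,C_3,C_5$ form a
Krupp. There is no Krupp in $\N3$: every triple contains two of
$C_1,\dots,C_4$, and these two are disjoint or bound a digon, so no third
curve separates their crossings.

Hence we have four distinct non-circularizable isomorphism classes. By
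Fact~\ref{fact:data} there are at most $984-980=4$ such classes.
\end{proof}

\section{Further Results and Discussion}

The argument of Subsection~\ref{ssec:cycle} applies to every even cycle. For
$k\ge2$, place vertices $1,\dots,2k$ in this order on the $x$-axis. Join $i$
to $i+1$ (modulo $2k$) above the axis if $i$ is odd and below it if $i$ is
even, without crossings. Thickening as before and including the axis yields
an arrangement $\mathcal{B}_k$ of $2k+1$ pseudocircles, with
$\mathcal{B}_2=\N2$.

\begin{proposition}
None of the arrangements $\mathcal{B}_k$ is circularizable.
\end{proposition}

\begin{proof}
The edges on each side of the axis form a perfect matching. By the Chord
Lemma, the upper matching gives $\sum_i\varphi_i<k\pi$ and the lower one
gives $\sum_i\varphi_i>k\pi$.
\end{proof}

Our proof also shows that a connected arrangement of 5 pseudocircles is
circularizable if and only if, whenever it is drawn with an axis as in
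Section~\ref{sec:prelim}, the linear inequalities prescribed by the Chord
Lemma have a solution. The ``if'' direction depends on Fact~\ref{fact:data},
and we have not found a direct argument for it.

\begin{problem}
Prove without a computer that these inequalities are the only obstruction to
the circularizability of 5 pseudocircles.
\end{problem}

\end{document}
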